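\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{Quantum invariants of finite covers classify Anosov torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Funar found non-homeomorphic Anosov torus bundles that have the same finite quotients and the same quantum invariants. We show that every such pair is separated by the $\mathrm{SU}(2)$ invariants of its finite covers, and also by their eta invariants. Covers of degree polynomial in the trace of the monodromy suffice, while covers of bounded degree do not. The proof recovers an ideal class from the large values of a Dedekind sum.
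\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and statement of results}
Let $A\in\SL_2(\Z)$ be hyperbolic, so that $|\tr A|>2$. The Anosov torus bundle with monodromy $A$ is the oriented $3$-manifold
\begin{equation*}
M_A=(\R^2/\Z^2)\times[0,1]\big/(x,1)\sim(Ax,0).
\end{equation*}
We write $M\cong M'$ when there is an orientation-preserving homeomorphism between $M$ and $M'$. It is classical that $M_A$ and $M_{A'}$ are homeomorphic exactly when $A'$ is conjugate in $\GL_2(\Z)$ to $A$ or $A^{-1}$, and that
\begin{equation}\label{eq:homeo}
A'=P^{-1}A^{\det P}P\ \text{ with }P\in\GL_2(\Z)\quad\Longrightarrow\quad M_{A'}\cong M_A .
\end{equation}

Turaev \cite{Turaev} asked whether quantum invariants distinguish closed $3$-manifolds. Funar \cite{Funar} showed that they do not, by means of torus bundles. Call two matrices \emph{locally conjugate} if they are conjugate in $\SL_2(\widehat\Z)$. Bundles with locally conjugate monodromies have fundamental groups with the same finite quotients, and Funar proved that they have the same Turaev--Viro invariants. He also gave infinitely many non-homeomorphic pairs of this kind whose Reshetikhin--Turaev invariants agree for every modular category.

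This leaves open whether quantum invariants classify these manifolds once one is allowed to pass to finite covers. Homology groups and Turaev--Viro invariants of covers do not suffice (see Section \ref{sec:remarks}).

For $r\geq3$, let $Z_r(M)$ be the $\mathrm{SU}(2)$ Witten--Reshetikhin--Turaev invariant of $M$ at level $r-2$, in the canonical framing \cite{Jeffrey}. We give $M_A$ a metric locally isometric to $\mathrm{Sol}$, pull back the metric and the orientation to its covers, and let $\eta$ denote the Atiyah--Patodi--Singer invariant of the odd signature operator.

\begin{definition}
For $n\geq1$, put
\begin{equation*}
\mathcal Z_n(M_A)=\big\{(Z_r(N))_{r\geq3}\big\},\qquad
\mathcal E_n(M_A)=\big\{(|\Tors H_1(N,\Z)|,\ \eta(N))\big\},
\end{equation*}
where in both cases $N$ runs over the connected $n$-sheeted covers of $M_A$.
\end{definition}

These are plain sets. They record neither multiplicities nor the way in which the covers are related to each other. Our main result is that they determine the manifold.

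\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all hyperbolic $A,A'\in\SL_2(\Z)$.
\begin{enumerate}
\item If $\mathcal Z_n(M_A)=\mathcal Z_n(M_{A'})$ for all $n\leq|\tr A|^C$, then $M_{A'}\cong M_A$ or $M_{A'}\cong M_{-A}$. If moreover $M_A$ and $M_{A'}$ have isomorphic first homology, then $M_{A'}\cong M_A$.
\item If $\mathcal E_n(M_A)=\mathcal E_n(M_{A'})$ for all $n\leq|\tr A|^C$, then $M_{A'}\cong M_A$.
\end{enumerate}
\end{theorem}

The degree of the covers has to grow with the trace.

\begin{theorem}\label{thm:sharp}
For all positive integers $n_0$ and $J$, there are $J$ pairwise non-homeomorphic Anosov torus bundles with locally conjugate monodromies which have the same sets $\mathcal Z_n$ and $\mathcal E_n$ for every $n\leq n_0$.
\end{theorem}

Both theorems are statements about the Rademacher function $\Psi$, the period of the weight two Eisenstein series along a closed geodesic. It gives the phase of $Z_r$ and the value of $\eta$. The matrix $A$ corresponds to an indefinite binary quadratic form $Q_A$, and local conjugacy sees only the genus of this form. We exhibit a family of covers, all with the same trace $\tau$, on which the large values of $\Psi$ are close to the numbers $\tau/Q_A(v)$. This reveals the integers represented by $Q_A$, and hence its class.

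Locally conjugate matrices that are not conjugate go back to Stebe \cite{Stebe}. The appearance of $\Psi$ in the topology of torus bundles is due to Meyer \cite{Meyer}, Atiyah \cite{Atiyah} and Jeffrey \cite{Jeffrey}; see also \cite{KM}. Funar's pairs with equal Reshetikhin--Turaev invariants are arranged to have the same value of $\Psi$, so the value on the bundle itself is not enough. Bolsinov, Dullin and Veselov \cite{BDV} found the values of $Q_A$ in the Laplace spectrum of $M_A$. For the analogous pairs of Seifert manifolds, due to Hempel, Liu \cite{Liu} studied when the Turaev--Viro invariants differ. We know of no earlier treatment, or printed statement, of the question about covers answered here.

\section{Basic properties of $\Psi$ and $Q_A$}
Let $B=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ be hyperbolic, with trace $\tau$. Define
\begin{equation*}
Q_B(v)=\det(v,Bv)=cx^2+(d-a)xy-by^2,\qquad v=(x,y).
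\end{equation*}
For fixed $\tau$, the map $B\mapsto Q_B$ is a bijection onto the integral forms of discriminant $\tau^2-4$. This discriminant is not a square, so
\begin{equation*}
\mu(B)=\min_{v\in\Z^2\setminus\{0\}}|Q_B(v)|
\end{equation*}
is a positive integer. The minimum is attained at a primitive vector. Since $B^{-1}=\tau I-B$, we have
\begin{equation}\label{eq:Qrules}
Q_{B^{-1}}=-Q_B,\qquad Q_{P^{-1}BP}(v)=\frac{Q_B(Pv)}{\det P}
\end{equation}
for every invertible $P$. By \eqref{eq:Qrules}, two matrices with the same trace whose forms are $\GL_2(\Z)$-equivalent are related as in \eqref{eq:homeo}.

The Rademacher function is
\begin{equation}\label{eq:Psi}
\Psi(B)=\frac{a+d}{c}-12\sgn(c)\,s(d,|c|)-3\sgn(c(a+d)),
\end{equation}
where $s(d,q)=\sum_{j \bmod q}((j/q))((dj/q))$ is the Dedekind sum. We use the following standard facts \cite[Chapter 4]{RG}, \cite{KM}. The function $\Psi$ is integer valued and invariant under conjugation in $\SL_2(\Z)$, and $\Psi(-B)=\Psi(B)$. Put $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. If $\tau>2$, then $B$ is conjugate in $\SL_2(\Z)$ to a product $R^{a_1}L^{b_1}\cdots R^{a_h}L^{b_h}$ with positive exponents, and
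\begin{equation}\label{eq:word}
\Psi(B)=\sum_{i=1}^h(a_i-b_i).
\end{equation}

\begin{lemma}\label{lem:near}
If $v\in\Z^2$ is primitive and $c=Q_B(v)$, then $|\Psi(B)-\tau/c|\leq|c|+2$.
\end{lemma}

\begin{proof}
After a conjugation we may take $v=(1,0)$, so that $c$ is the lower left entry of $B$. The Cauchy--Schwarz inequality gives
\begin{equation*}
12\,|s(d,|c|)|\leq12\,s(1,|c|)=|c|-3+2/|c|.
\end{equation*}
Now apply \eqref{eq:Psi}.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\tau>2$, then $|\Psi(B)|\leq\dfrac{\tau\log_2\tau}{\mu(B)}$.
\end{lemma}

\begin{proof}
We may assume that $B=R^{a_1}L^{b_1}\cdots R^{a_h}L^{b_h}$. Its entries are at least those of $(RL)^h$, so $\tau\geq2^h$. A cyclic permutation of the factors gives a conjugate $R^{a_i}B_1$, where $B_1$ has non-negative entries. The matrices $B_1$ and $R^{a_i}B_1$ have the same lower left entry $c$. This entry is a value of $Q_B$, so $c\geq\mu(B)$. As $\tau=\tr B_1+a_ic$, we get $a_i\leq\tau/\mu(B)$. The same argument with the upper right entry bounds $b_i$, and the lemma follows from \eqref{eq:word}.
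\end{proof}

Next we describe the covers of $M_A$. A subgroup of finite index in $\pi_1(M_A)=\Z^2\rtimes_A\Z$ meets $\Z^2$ in a lattice $\Lambda$ and projects onto a subgroup $k\Z$ of $\Z$, where $k\geq1$ and $A^k\Lambda=\Lambda$. Every such pair $(k,\Lambda)$ occurs. Let $m=[\Z^2:\Lambda]$, and let $P$ be a matrix of determinant $m$ whose columns span $\Lambda$. The cover has degree $km$, and as an oriented $\mathrm{Sol}$ manifold it is $M_B$ with
\begin{equation*}
B=A^k|_\Lambda:=P^{-1}A^kP.
\end{equation*}
This matrix is well defined up to conjugation in $\SL_2(\Z)$.

Suppose that $t=\tr A>2$, and let $\varepsilon>1$ be the larger eigenvalue of $A$. Put
\begin{equation*}
t_k=\varepsilon^k+\varepsilon^{-k},\qquad u_k=\frac{\varepsilon^k-\varepsilon^{-k}}{\varepsilon-\varepsilon^{-1}} .
\end{equation*}
These integers depend only on $t$ and $k$. For $k\geq1$ they satisfy
\begin{equation}\label{eq:sizes}
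t^{k/2}\leq t_k\leq tu_k\leq t^k,\qquad t_{k+1}\geq2t_k .
\end{equation}
The Cayley--Hamilton theorem gives $A^k=u_kA-u_{k-1}I$. Hence, by \eqref{eq:Qrules},
\begin{equation}\label{eq:restrict}
\tr B=t_k,\qquad Q_B(v)=\frac{u_k}{m}\,Q_A(Pv).
\end{equation}

Finally, we quote the formulas for our invariants. The group $\Tors H_1(M_B,\Z)$ is the cokernel of $B-I$, so it has order $|\tau-2|$. If $\tau>2$, then by \cite[Section 5]{Atiyah},
\begin{equation}\label{eq:eta}
\eta(M_B)=-\tfrac13\Psi(B).
\end{equation}
For every hyperbolic $B$ one has
\begin{equation}\label{eq:trace}
Z_r(M_B)=\xi_r^{\Psi(B)}\tr\rho_r(B),
\end{equation}
where $\xi_r$ is a root of unity and $\rho_r$ is a representation of $\mathrm{PSL}_2(\Z)$ whose kernel is a congruence subgroup; see \cite[Section 4]{Jeffrey} and \cite{Funar}. Jeffrey \cite[Theorem 4.1]{Jeffrey} evaluates \eqref{eq:trace} in terms of two Gauss sums, with moduli $\tau-2$ and $\tau+2$. When $\tau^2-4$ divides $r$, every term of these sums is $1$, and her formula becomes
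\begin{equation}\label{eq:Jeffrey}
Z_r(M_B)=\omega_B\,\frac{\sqrt{|\tau|+2}-\sqrt{|\tau|-2}}{2}\,\exp\Big(-\frac{\pi i\,\Psi(B)}{2r}\Big),
\end{equation}
with a root of unity $\omega_B$ that does not depend on $r$. Other orientation conventions replace $\Psi$ by $-\Psi$ in \eqref{eq:eta} or \eqref{eq:Jeffrey}, which has no effect below.

\begin{lemma}\label{lem:read}
The sequence $(Z_r(M_B))_{r\geq3}$ determines $|\tr B|$ and $\Psi(B)$.
\end{lemma}

\begin{proof}
Let $r$ tend to infinity through the factorials. By \eqref{eq:Jeffrey}, $Z_r(M_B)$ has a non-zero limit $Z_\infty$, and $|Z_\infty|$ is a strictly decreasing function of $|\tau|$. Moreover $r(Z_r(M_B)/Z_\infty-1)$ tends to $-\pi i\Psi(B)/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $A$ have trace $t>2$. We use the covers with $m=u_k$. The matrix $A^k$ is scalar modulo $u_k$, and a lattice of index $u_k$ contains $u_k\Z^2$. Therefore \emph{every} lattice $\Lambda$ of index $u_k$ is preserved by $A^k$. By \eqref{eq:restrict}, the form attached to $A^k|_\Lambda$ is simply the restriction of $Q_A$ to $\Lambda$. Define
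\begin{equation*}
S_k(A)=\big\{\Psi(A^k|_\Lambda):[\Z^2:\Lambda]=u_k\big\}.
\end{equation*}

\begin{lemma}\label{lem:values}
Let $A$ and $A'$ have the same trace $t>2$. Let $X\geq4$, and suppose that
\begin{equation}\label{eq:large}
t_k>8X^3(\log_2t_k)^2
\end{equation}
and $S_k(A)\subseteq S_k(A')$. If $v\in\Z^2$ is primitive and $|Q_A(v)|\leq X$, then $Q_{A'}$ represents $Q_A(v)$.
\end{lemma}

\begin{proof}
Write $\tau=t_k$, $\ell=\log_2\tau$ and $c=Q_A(v)$. The lattice $\Lambda=\Z v+u_k\Z^2$ has index $u_k$, and $v$ is primitive in it. Put $y=\Psi(A^k|_\Lambda)$. Lemma \ref{lem:near} and \eqref{eq:large} give
\begin{equation}\label{eq:y}
|y-\tau/c|\leq X+2,\qquad |y|\geq\frac{\tau}{X}-X-2\geq\frac{\tau}{2X}.
\end{equation}
By hypothesis, $y=\Psi(B')$, where $B'=(A')^k|_{\Lambda'}$ for some lattice $\Lambda'$ of index $u_k$. Let $c'$ be a value of $Q_{B'}$ with $|c'|=\mu(B')$. Then $c'$ is also a value of $Q_{A'}$.

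Lemma \ref{lem:upper} and \eqref{eq:y} show that $|c'|\leq2X\ell$. So $|y-\tau/c'|\leq2X\ell+2$ by Lemma \ref{lem:near}. If $c\neq c'$, it follows that
\begin{equation*}
\frac{\tau}{2X^2\ell}\leq\frac{\tau}{|cc'|}\leq\Big|\frac{\tau}{c}-\frac{\tau}{c'}\Big|\leq X+4+2X\ell\leq4X\ell,
\end{equation*}
contrary to \eqref{eq:large}. Hence $c=c'$.
\end{proof}

To pass from values to forms we need the following case of Linnik's theorem for number fields. \emph{There is an absolute constant $C_0\geq1$ such that every primitive integral binary quadratic form of positive non-square discriminant $\Delta$ represents a prime $p\leq\Delta^{C_0}$.} This is the polynomial bound for the least prime ideal of degree one in a ray class \cite{Weiss}, \cite[Theorem 1.1]{TZ}, applied to the narrow ring class field of discriminant $\Delta$. If one does not want a bound for the degree of the covers, Weber's theorem that the form represents some prime is enough.

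Fix once and for all an even integer $k\geq4$ with
\begin{equation}\label{eq:k}
3^{k/2-6C_0-4}>k^2 .
\end{equation}

\begin{proposition}\label{prop:main}
If $A$ and $A'$ have the same trace $t>2$ and $S_k(A)=S_k(A')$, then $A'=P^{-1}A^{\det P}P$ for some $P\in\GL_2(\Z)$.
\end{proposition}

\begin{proof}
Put $D=t^2-4$ and $X=t^{2C_0}$. By \eqref{eq:sizes} and \eqref{eq:k},
\begin{equation*}
8X^3(\log_2t_k)^2\leq t^2\cdot t^{6C_0}\cdot k^2t^2<t^{k/2}\leq t_k .
\end{equation*}
So Lemma \ref{lem:values} applies, with $A$ and $A'$ in either order.

Let $g$ and $g'$ be the greatest common divisors of the coefficients of $Q_A$ and $Q_{A'}$. By Gauss reduction, $Q_A$ is equivalent to a form $\alpha x^2+\beta xy+\gamma y^2$ whose coefficients have absolute value less than $\sqrt D$. It takes the values $\alpha$, $\gamma$ and $\alpha+\beta+\gamma$ at primitive vectors. These have greatest common divisor $g$ and absolute value at most $3t\leq X$. By Lemma \ref{lem:values} they are values of $Q_{A'}$, so $g'\mid g$. By symmetry, $g=g'$.

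The primitive form $Q_A/g$ represents a prime $p\leq(D/g^2)^{C_0}$, necessarily at a primitive vector. Since $gp\leq X$, Lemma \ref{lem:values} shows that $Q_{A'}/g$ represents $p$ as well. The two forms are therefore equivalent to
\begin{equation*}
px^2+\beta_1xy+\gamma_1y^2\qquad\text{and}\qquad px^2+\beta_2xy+\gamma_2y^2 .
\end{equation*}
Their discriminants agree, so $\beta_1^2\equiv\beta_2^2\pmod{4p}$. As $p$ is prime, this forces $\beta_2\equiv\pm\beta_1\pmod{2p}$. A substitution $(x,y)\mapsto(x+jy,\pm y)$ now carries the first form to the second. Thus $Q_A$ and $Q_{A'}$ are $\GL_2(\Z)$-equivalent, and \eqref{eq:Qrules} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C=2k$. Let $A_+=\sgn(\tr A)A$ and $A'_+=\sgn(\tr A')A'$. Put $t=\tr A_+$ and $n=ku_k$, so that $n\leq t^C$. Since $k$ is even, $A^k=A_+^k$, and likewise for $A'$.

(1) Lemma \ref{lem:read}, applied to the covers of degree one, gives $\tr A'_+=t$. The sequence $(t_j)$ is strictly increasing. So among the covers $M_B$ of degree $n$, those of type $(k,\Lambda)$ are exactly those with $|\tr B|=t_k$. By Lemma \ref{lem:read} again, the equality of the sets $\mathcal Z_n$ gives $S_k(A_+)=S_k(A'_+)$. Proposition \ref{prop:main} and \eqref{eq:homeo} show that $M_{A'}\cong M_A$ or $M_{A'}\cong M_{-A}$. These two bundles have torsion homology of different orders, namely $|\tr A-2|$ and $|\tr A+2|$, which proves the last assertion.

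(2) The covers of degree one give $|\tr A-2|=|\tr A'-2|$. A double cover of $M_A$ has torsion of order $|\tr A-2|$ or $t^2-4$. The second value occurs and is at least the first. Hence $(\tr A)^2=(\tr A')^2$, and so $\tr A=\tr A'$.

A cover of type $(j,\Lambda)$ has torsion of order $t_j\pm2$, and the order is $t_k-2$ when $j=k$. By \eqref{eq:sizes} we have $|t_j-t_k|>4$ for $j\neq k$. So the order of the torsion picks out the covers of degree $n$ that have type $(k,\Lambda)$. Now \eqref{eq:eta} gives $S_k(A_+)=S_k(A'_+)$. Since $A$ and $A'$ have the same trace, Proposition \ref{prop:main} and \eqref{eq:homeo} give $M_{A'}\cong M_A$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
We first match the covers of bundles with locally conjugate monodromies. For $g\in\SL_2(\widehat\Z)$ and a lattice $\Lambda$ of finite index in $\Z^2$, put $g\Lambda=\Z^2\cap g(\Lambda\otimes\widehat\Z)$. This lattice has the same index as $\Lambda$.

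\begin{lemma}\label{lem:match}
Suppose that $A=gA_0g^{-1}$ with $g\in\SL_2(\widehat\Z)$. Then $(j,\Lambda)\mapsto(j,g\Lambda)$ is a degree-preserving bijection from the types of covers of $M_{A_0}$ to those of $M_A$. The matrices $A_0^j|_\Lambda$ and $A^j|_{g\Lambda}$ are locally conjugate.
\end{lemma}

\begin{proof}
The matrix $A_0^j$ preserves $\Lambda$ if and only if $A^j$ preserves $g\Lambda$. If the columns of $P_0$ and $P$ are positively oriented bases of $\Lambda$ and $g\Lambda$, then $P^{-1}gP_0$ lies in $\SL_2(\widehat\Z)$. It conjugates $P_0^{-1}A_0^jP_0$ to $P^{-1}A^jP$.
\end{proof}

Let $K$ be the number of pairs $(j,\Lambda)$ with $j\geq1$ and $j[\Z^2:\Lambda]\leq n_0$, and put $\delta=1/(3K+3)$. Implied constants below may depend on $n_0$. Let $t$ be a large odd integer for which $D=t^2-4$ is squarefree. There are infinitely many such $t$, because $t-2$ and $t+2$ are coprime and $\sum_{p>2}2p^{-2}<1$.

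The conjugacy classes of trace $t$ in $\SL_2(\Z)$ correspond to the proper equivalence classes of forms of the fundamental discriminant $D$. The least unit greater than $1$ of norm $1$ is $\varepsilon=(t+\sqrt D)/2$. By the class number formula and Siegel's theorem, the number of classes is
\begin{equation*}
\frac{\sqrt D\,L(1,\chi_D)}{\log\varepsilon}\gg t^{1-\delta}.
\end{equation*}

Put $Y=t^{1-2\delta}$. A class with $\mu(A)\leq Y$ contains a form $\alpha x^2+\beta xy+\gamma y^2$ with $0<|\alpha|\leq Y$ and $0\leq\beta<2|\alpha|$. For a given $\alpha$, the number of $\beta$ in this range with $\beta^2\equiv D\pmod{4\alpha}$ is at most the number of divisors of $|\alpha|$. So there are $O(Y\log Y)$ such classes, and $\gg t^{1-\delta}$ classes have $\mu(A)>Y$. There are $O(t^\delta)$ genera. Hence a single genus contains $\gg t^{1-2\delta}$ classes with $\mu(A)>Y$. Let $\mathcal A$ be a set of matrices representing these classes.

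Two forms in one genus are equivalent over every $\Z_p$ by a matrix of determinant $\pm1$. The determinant can be made $1$: a primitive form over $\Z_p$ may be taken to have unit leading coefficient $\alpha$, and is then preserved by $(x,y)\mapsto(-x-\beta y/\alpha,\,y)$. So the matrices in $\mathcal A$ are locally conjugate. Fix $A_0\in\mathcal A$, and for each $A\in\mathcal A$ choose $g_A\in\SL_2(\widehat\Z)$ with $A=g_AA_0g_A^{-1}$. Attach to $A$ the list of integers
\begin{equation}\label{eq:list}
\Psi(A^j|_{g_A\Lambda}),
\end{equation}
indexed by the types $(j,\Lambda)$ of the covers of $M_{A_0}$ of degree at most $n_0$.

Let $B=A^j|_{g_A\Lambda}$ and $m=[\Z^2:\Lambda]$. By \eqref{eq:restrict}, $\mu(B)\geq u_jY/m$. For large $t$, Lemma \ref{lem:upper} and \eqref{eq:sizes} give
\begin{equation*}
|\Psi(B)|\leq\frac{m\,t_j\log_2t_j}{u_jY}\leq jm\,t^{2\delta}\log_2t\leq t^{3\delta}.
\end{equation*}
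So there are $O(t^{3K\delta})$ possible lists \eqref{eq:list}. One of them is shared by
\begin{equation*}
\gg t^{1-2\delta-3K\delta}=t^{\delta}
\end{equation*}
members of $\mathcal A$.

By Lemma \ref{lem:match}, the covers of degree at most $n_0$ of the corresponding bundles can be matched so that their monodromies are locally conjugate and have the same value of $\Psi$. By \eqref{eq:eta} and \eqref{eq:trace}, these bundles have the same sets $\mathcal E_n$ and $\mathcal Z_n$ for $n\leq n_0$. A homeomorphism type accounts for at most four conjugacy classes in $\SL_2(\Z)$. Taking $t$ large gives $J$ distinct types. \qed

\section{Remarks on Turaev--Viro invariants}\label{sec:remarks}
The homology groups and the Turaev--Viro invariants of $M_B$ depend only on the local conjugacy class of $B$ \cite{Funar}. By Lemma \ref{lem:match}, they agree on corresponding covers of all degrees of two bundles with locally conjugate monodromies. In particular, Theorem \ref{thm:main}(1) becomes false if $Z_r$ is replaced by $|Z_r|$. All the information beyond the genus lies in the phase $\xi_r^{\Psi(B)}$ of \eqref{eq:trace}.

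The alternative $M_{-A}$ in Theorem \ref{thm:main}(1) cannot be removed. The bundles $M_A$ and $M_{-A}$ have covers of the same types, with monodromies that agree up to sign, and \eqref{eq:trace} is unchanged when $B$ is replaced by $-B$.

We have not determined how fast the degree of the necessary covers grows. Theorems \ref{thm:main} and \ref{thm:sharp} show only that it is unbounded and at most polynomial in the trace.

\begin{thebibliography}{99}

\bibitem{Atiyah} M. Atiyah, \emph{The logarithm of the Dedekind $\eta$-function}, Math. Ann. 278 (1987), 335--380.

\bibitem{BDV} A. Bolsinov, H. Dullin and A. Veselov, \emph{Spectra of Sol-manifolds: arithmetic and quantum monodromy}, Comm. Math. Phys. 264 (2006), 583--611.

\bibitem{Funar} L. Funar, \emph{Torus bundles not distinguished by TQFT invariants}, with an appendix by L. Funar and A. Rapinchuk, Geom. Topol. 17 (2013), 2289--2344.

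\bibitem{Jeffrey} L. Jeffrey, \emph{Chern--Simons--Witten invariants of lens spaces and torus bundles, and the semiclassical approximation}, Comm. Math. Phys. 147 (1992), 563--604.

\bibitem{KM} R. Kirby and P. Melvin, \emph{Dedekind sums, $\mu$-invariants and the signature cocycle}, Math. Ann. 299 (1994), 231--267.

\bibitem{Liu} Y. Liu, \emph{On Hempel pairs and Turaev--Viro invariants}, arXiv:2303.14775.

\bibitem{Meyer} W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973), 239--264.

\bibitem{RG} H. Rademacher and E. Grosswald, \emph{Dedekind Sums}, Carus Mathematical Monographs 16, Mathematical Association of America, 1972.

\bibitem{Stebe} P. Stebe, \emph{Conjugacy separability of groups of integer matrices}, Proc. Amer. Math. Soc. 32 (1972), 1--7.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An explicit bound for the least prime ideal in the Chebotarev density theorem}, Algebra Number Theory 11 (2017), 1135--1197.

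\bibitem{Turaev} V. Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds}, de Gruyter Studies in Mathematics 18, de Gruyter, 1994.

\bibitem{Weiss} A. Weiss, \emph{The least prime ideal}, J. Reine Angew. Math. 338 (1983), 56--94.

\end{thebibliography}

\end{document}
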